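\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\dimH}{\dim_{\mathrm H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Conformal measures]{Non-uniqueness of conformal measures of minimal exponent on Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Julia set of every rational map carries a conformal measure, and there is a least exponent for which such a measure exists. For many classes of maps, the measure with this exponent is known to be unique. We show that it is not unique in general. For every $k\geq 2$ and every $d\in(0,2)$, we construct a polynomial whose Julia set is a Cantor set of dimension $d$, whose minimal exponent is $d$, and whose conformal measures of exponent $d$ form a simplex with exactly $k$ extreme points. None of these measures has an atom. Uniqueness also fails for some cubic polynomials with connected Julia set.
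\end{abstract}

\maketitle

\section{Introduction}

We consider a rational map $f$ of degree at least $2$. A probability measure on the Julia set $J(f)$ is \emph{$t$-conformal} if its Jacobian under $f$ is $|f'|^t$. Sullivan \cite{Su} introduced these measures by analogy with the Patterson measures of Kleinian groups, and proved that there is a least exponent $\delta(f)\in(0,2]$ for which one exists. Denker and Urba\'nski \cite{DU1} and Przytycki \cite{Prz} identified $\delta(f)$ with the hyperbolic dimension of $f$. The measures of exponent $\delta(f)$ are the natural geometric measures on $J(f)$, and they are a basic tool in its dimension theory and ergodic theory (see the survey \cite{Ur}). Conformal measures also arise as equilibrium states of operator algebras, with the exponent in the role of inverse temperature \cite{Th}.

Above the minimal exponent there can be several conformal measures, because one can put atoms on the backward orbits of critical points. At the minimal exponent, on the other hand, there is a long list of uniqueness theorems. Uniqueness holds for hyperbolic maps \cite{Su}, for subhyperbolic, parabolic and geometrically finite maps \cite{DU2, ADU, McM}, for topological Collet--Eckmann maps \cite{PR}, and under various weaker expansion hypotheses \cite{GS, RS}. There are also results on ergodicity and uniqueness for large classes of unicritical polynomials \cite{Pra} and for Feigenbaum maps \cite{AL2}. For an arbitrary rational map, Denker, Mauldin, Nitecki and Urba\'nski \cite{DMNU} and McMullen \cite{McM} showed that at most one conformal measure is carried by the conical points. To our knowledge, it has remained open whether the $\delta(f)$-conformal measure is unique for every rational map.

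Here we show that it is not. For every $k\geq 2$ and $d\in(0,2)$, we find a polynomial $f$ of degree $2k+1$ such that $J(f)$ is a Cantor set, $\delta(f)=\dimH J(f)=d$, and the $d$-conformal measures form a simplex with exactly $k$ extreme points (Theorem~\ref{cantor}). These measures have no atoms, so the failure of uniqueness is due neither to point masses nor to Lebesgue measure. The polynomial commutes with a rotation of order $k$, and this rotation permutes the extreme points cyclically. We also find cubic polynomials with connected Julia set for which uniqueness fails (Example~\ref{cubic}).

Our construction keeps the exponent $d$ fixed and moves the map. We start from a symmetric polynomial with $\delta(f)<d$ and with $k$ strictly preperiodic critical points. Summing over the backward orbits of these points gives $k$ atomic $d$-conformal measures. We then perturb $f$ so that a tiny copy of a quadratic Cantor Julia set, of dimension just below $d$, appears beside each of these critical points. This pushes $\delta(f)$ almost up to $d$, and the main point is that it hardly moves the $k$ measures (Corollary~\ref{step}). After infinitely many perturbations we have $\delta(f)=d$, and the measures are still linearly independent (Theorem~\ref{main}).

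Several of the ingredients have appeared before. The appearance of small quadratic-like maps near a preperiodic critical point is classical \cite{DH, McM2}, and Avila and Lyubich \cite{AL1} used it to control the Poincar\'e series of Feigenbaum maps. We control dimensions by showing that a limit of conformal measures has no atoms, which is the method of McMullen \cite{McM} and Rivera-Letelier \cite{RL}. Our use of the Baire category theorem follows Shishikura \cite{Sh}. The measures we obtain are analogous to those associated to the ends of a hyperbolic manifold in \cite{AFT}.
\smallskip

After fixing notation, we prove three lemmas about the conformality relation in \S\ref{sec:rel}. In \S\ref{sec:above} we introduce our polynomials and describe their atomic conformal measures. The perturbation is carried out in \S\ref{sec:pert}, and we prove non-uniqueness in \S\ref{sec:min}. In the last section we find all the conformal measures of minimal exponent for our examples with Cantor Julia sets.

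\section{Notation and conventions}

\subsection{Polynomials} We write $K(f)$ for the filled Julia set of a polynomial $f$, $B(x,r)$ for an open Euclidean disc, and $\D:=B(0,1)$. Our reference for complex dynamics is \cite{Mil}. If every periodic point of $f$ in $\C$ is repelling, then $K(f)=J(f)$. The letter $C$ denotes a positive constant which may change from line to line.

\subsection{Conformal measures} A finite Borel measure $\mu$ on $\C$ satisfies the \emph{conformality relation} for a polynomial $f$ with exponent $t>0$ if
\begin{equation}\label{conf}
\mu(f(E))=\int_E|f'|^t\,d\mu\quad\text{for every Borel set $E$ on which $f$ is injective.}
\end{equation}
A \emph{$t$-conformal measure} is a probability measure on $J(f)$ which satisfies \eqref{conf}. (Using the spherical metric would only change these measures by a fixed positive density.) The relation \eqref{conf} passes to iterates and to affine conjugates of $f$. It implies that if $f^n$ is at most $N$-to-one on a Borel set $E$, then
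\begin{equation}\label{mult}
\mu(f^n(E))\leq\int_E|(f^n)'|^t\,d\mu\leq N\mu(f^n(E)).
\end{equation}
In particular, a conformal measure charges every open set which meets $J(f)$.

\subsection{The minimal exponent}\label{sub:min} A compact set $X$ with $f(X)\subset X$ is \emph{hyperbolic} if $|(f^n)'|>1$ on $X$ for some $n$. The minimal exponent $\delta(f)$ is the supremum of the Hausdorff dimensions of the hyperbolic sets \cite{DU1, Prz}. If $X$ is hyperbolic for $f$ and holomorphic maps $f_j$ converge to $f$ uniformly near $X$, then for large $j$ there are hyperbolic sets $X_j$ for $f_j$ with $\dimH X_j\to\dimH X$ (see \cite{Sh}). Thus $\delta$ is lower semicontinuous.

Suppose that each critical point of a polynomial $f$ either escapes to infinity or lands on a repelling cycle. Then $f$ is subhyperbolic, and all its periodic points in $\C$ are repelling. We use the following results for such $f$ from \cite{DU2} and \cite[\S6]{McM}. We have $\delta(f)<2$. The $\delta(f)$-conformal measure is unique and has no atoms. Every conformal measure with a larger exponent is carried by the backward orbits of the critical points in $J(f)$.

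\subsection{Quadratic polynomials}\label{sub:quad} We write $P_c(\xi):=\xi^2+c$, and $M$ for the Mandelbrot set. For $c\notin M$, the map $P_c$ is hyperbolic, $K(P_c)=J(P_c)$, and $\delta(P_c)=\dimH J(P_c)$ is the only exponent of a conformal measure \cite{Su}. On the connected set $\C\setminus M$, the function $c\mapsto\delta(P_c)$ is continuous \cite{Ru}, tends to $0$ at infinity, and has supremum $2$ \cite{Sh}. So it takes every value in $(0,2)$. The limit
\[
g(c):=\lim_{i\to\infty}2^{-i}\log|P_c^i(0)|
\]
exists locally uniformly on $\C\setminus M$, and is positive, harmonic and nonconstant there.

\section{The conformality relation}\label{sec:rel}

The first two lemmas are standard, but we need them for rescaled iterates whose degrees tend to infinity, so we include the proofs.

\begin{lemma}\label{limits}
Suppose that polynomials $F_j$ converge locally uniformly to a nonconstant polynomial $F$, and that $t_j\to t>0$. Suppose that $\mu_j$ is a probability measure which satisfies the conformality relation for $F_j$ with exponent $t_j$, and that $\mu_j\to\mu$ vaguely. Then $\mu$ satisfies the conformality relation for $F$ with exponent $t$.
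\end{lemma}

\begin{proof}
Suppose that $F$ is injective near the closure of a disc $B$, and take $\phi\in C_c(F(B))$. For large $j$ we have $\int\phi\,d\mu_j=\int_B(\phi\circ F_j)|F_j'|^{t_j}\,d\mu_j$, and we can pass to the limit. This gives \eqref{conf} for sets which contain no critical point of $F$. If $x$ is critical and $r>0$, then for large $j$ the sets $F_j(B(x,r))$ contain a fixed neighbourhood of $F(x)$. So \eqref{mult} gives $\mu(\{F(x)\})\leq\sup_{B(x,r)}|F'|^t$. Letting $r\to0$ shows that $\mu(\{F(x)\})=0$, which is \eqref{conf} for $E=\{x\}$.
\end{proof}

If the $F_j$ have the same degree as $F$ and $\mu_j$ is carried by $J(F_j)$, then the limit $\mu$ is a probability measure on $K(F)$. It is then a $t$-conformal measure provided that $K(F)=J(F)$.

When a measure $\mu$ and an exponent $t$ are given, we write
\[
\Theta_\mu(x):=\sup_{r>0}r^{-t}\mu(B(x,r)).
\]

\begin{lemma}\label{transfer}
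Suppose that a probability measure $\mu$ satisfies the conformality relation for $F$ with exponent $t\leq2$, and that $F$ is univalent on $B(x,2\rho)$. Then
\[
\Theta_\mu(x)\leq\max\big\{C\Theta_\mu(F(x)),\ \rho^{-t}\big\},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
For $r\geq\rho$ we have $r^{-t}\mu(B(x,r))\leq\rho^{-t}$. For $r<\rho$, the Koebe distortion theorem gives $|F'|\geq C^{-1}|F'(x)|$ on $B(x,r)$ and $F(B(x,r))\subset B(F(x),C|F'(x)|r)$. Now apply \eqref{conf}.
\end{proof}

\begin{lemma}\label{vanish}
Suppose that $c\notin M$, and that $\nu$ is a finite measure on $\C$ which satisfies the conformality relation for $P_c$ with exponent $t>\delta(P_c)$. If $\nu(\{0\})=0$, then $\nu=0$.
\end{lemma}

\begin{proof}
The restriction of $\nu$ to $J(P_c)$ also satisfies the relation, and hence vanishes by \S\ref{sub:quad}. Since $\nu(\{0\})=0$ and $0$ is not periodic, \eqref{conf} shows that the backward orbit of $0$ has measure zero. Every remaining point $\xi$ escapes to infinity without meeting $0$, and so
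\[
2^{-i}|(P_c^i)'(\xi)|^t=\prod_{l=0}^{i-1}\tfrac12|2P_c^l(\xi)|^t\to\infty.
\]
By \eqref{mult}, the integral of the left-hand side is at most $\nu(\C)$ for every $i$. Fatou's lemma now implies that the remaining points have measure zero too.
\end{proof}

\section{Conformal measures above the minimal exponent}\label{sec:above}

We fix an integer $k\geq2$ and a number $A\geq0$, and consider the family
\begin{equation}\label{family}
f_a(z):=Az(z^k-1)^2+\frac ak\,z(k+1-z^k).
\end{equation}
We have $f_a(0)=0$, $f_a(1)=a$ and
\begin{equation}\label{deriv}
f_a'(z)=(z^k-1)\Big(A\big((2k+1)z^k-1\big)-\frac{(k+1)a}{k}\Big).
\end{equation}
Let $\Gamma$ be the group of $k$th roots of unity. Each $\zeta\in\Gamma$ is a critical point, and $f_a(\zeta z)=\zeta f_a(z)$. We write $\zeta\cdot\mu$ for the image of a measure $\mu$ under $z\mapsto\zeta z$; if $\mu$ is $t$-conformal for $f_a$, then so is $\zeta\cdot\mu$.

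Let $\Omega$ be the open set of parameters $a$ such that $0$ is repelling, the critical points in $\Gamma$ are simple, and all other critical points escape. The degree of $f_a$ is constant on $\Omega$, and we write $\delta(a):=\delta(f_a)$. We say that $a\in\Omega$ is \emph{prefixed} if $f_a^m(1)=0$ for some $m\geq1$. The results on subhyperbolic maps in \S\ref{sub:min} then apply to $f_a$. Moreover,
\begin{equation}\label{notpc}
\text{no point of $\Gamma$ lies in the forward orbit of a critical value of $f_a$.}
\end{equation}
Indeed, if $f_a^i(1)\in\Gamma$ for some $i\geq1$, then symmetry would give $f_a^{ik}(1)=1$.

For $a\in\Omega$ and $t>0$, we consider the Poincar\'e series
\[
\Xi_t(a):=\sum_{n=0}^\infty\ \sum_{f_a^n(y)=1}|(f_a^n)'(y)|^{-t}\in[1,\infty].
\]
Its partial sums are continuous as functions into $[1,\infty]$, so $\Xi_t$ is lower semicontinuous.

\begin{prop}\label{atomic}
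Suppose that $a$ is prefixed and $t>0$.
\begin{enumerate}
\item\label{at1} If $\Xi_t(a)<\infty$, then
\[
\sigma_{a,t}:=\Xi_t(a)^{-1}\sum_{n=0}^\infty\ \sum_{f_a^n(y)=1}|(f_a^n)'(y)|^{-t}\,\delta_y
\]
is a $t$-conformal measure, where $\delta_y$ is the unit mass at $y$. The measures $\zeta\cdot\sigma_{a,t}$ for $\zeta\in\Gamma$ are mutually singular.
\item\label{at2} If $t>\delta(a)$, then $\Xi_t(a)<\infty$, and every $t$-conformal measure is a convex combination of the $\zeta\cdot\sigma_{a,t}$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{notpc}, the sets $f_a^{-n}(\zeta)$ for $n\geq0$ and $\zeta\in\Gamma$ are pairwise disjoint and contain no critical value. For an atomic measure it suffices to check \eqref{conf} on single points. At a critical point both sides vanish, and elsewhere \eqref{conf} follows from the chain rule. This proves \eqref{at1}.

For \eqref{at2}, let $\mu$ be the $\delta(a)$-conformal measure. By \eqref{notpc}, there is a disc $B(1,2r)$ on which all inverse branches of all iterates are univalent. The branches of $f_a^{-n}$ have disjoint images, so the Koebe theorem gives
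\[
\mu(B(1,r))\sum_{f_a^n(y)=1}|(f_a^n)'(y)|^{-\delta(a)}\leq C\quad\text{for all $n$.}
\]
The map $f_a$ expands an orbifold metric near $J(f_a)$ \cite[\S19]{Mil}, and the density of this metric is finite at $1$ and bounded below. Hence there exists $\kappa>1$ such that $|(f_a^n)'(y)|\geq C^{-1}\kappa^n$ whenever $f_a^n(y)=1$. So $\Xi_t(a)$ is dominated by a geometric series. Finally, \S\ref{sub:min} says that a $t$-conformal measure is carried by the backward orbit of $\Gamma$, and by \eqref{conf} it is determined by its masses at the points of $\Gamma$.
\end{proof}

\section{Perturbations of prefixed parameters}\label{sec:pert}

We now insert a small quadratic Cantor set beside each point of $\Gamma$. Part~\eqref{p2} of the next result says that a conformal measure with a larger exponent cannot concentrate on the new Cantor set unless it has an atom at the critical point.

\begin{prop}\label{pert}
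Suppose that $a_0$ is prefixed and $c_*\notin M$. Then there are prefixed parameters $b_j\to a_0$, integers $N_j\to\infty$ and nonzero numbers $s_j\to0$ with the following properties.
\begin{enumerate}
\item\label{p1} The polynomials $G_j(\xi):=s_j^{-1}\big(f_{b_j}^{N_j}(1+s_j\xi)-1\big)$ converge locally uniformly to $P_{c_*}$.
\item\label{p2} Suppose that, for $j$ in some subsequence, $\mu_j$ is a $t_j$-conformal measure for $f_{b_j}$ with $\mu_j(\{1\})=0$. Suppose also that $t_j\leq2$, that $t_j\to t>\delta(P_{c_*})$, and that $\mu_j\to\mu$ weak*. Then $\mu(\{1\})=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We first choose coordinates. Take $m$ with $f_{a_0}^m(1)=0$. For $a$ near $a_0$, let $\lambda(a):=f_a'(0)$, and let $\psi_a$ be the entire function such that
\[
\psi_a(0)=0,\qquad\psi_a'(0)=1,\qquad f_a(\psi_a(x))=\psi_a(\lambda(a)x).
\]
It depends holomorphically on $a$. The backward orbit of $1$ under $f_{a_0}$ accumulates at $0$, so $\psi_{a_0}$ takes the value $1$, and by \eqref{notpc} it does so with nonzero derivative. Thus there is a nonvanishing holomorphic function $w$ near $a_0$ such that $\psi_a(w(a))=1$ and $\beta(a):=\psi_a'(w(a))\neq0$.

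Using the local inverse of $\psi_a$ at $0$, we define $h_a(u):=\psi_a^{-1}(f_a^m(1+u))$. Since $1$ is a simple critical point of $f_{a_0}^m$, there exists $r_0>0$ such that
\begin{equation}\label{normal}
h_a(u)=\tau(a)+\gamma(a)\varphi_a(u)^2\quad\text{for $|a-a_0|\leq r_0$ and $|u|\leq r_0$,}
\end{equation}
where $\tau(a_0)=0$, $\gamma$ does not vanish, and $\varphi_a(u)=u+O(u^2)$ is univalent. After reducing $r_0$, we may assume that $|h_a'(u)|\geq|u|/C$, and that $h_a$ is univalent on every disc $B(u,|u|/2)$ inside $B(0,r_0)$. We may also assume that $\psi_a$ is univalent on $B(w(a),r_0)$. The function $\tau$ is not identically zero, because $a\mapsto f_a^m(1)$ is a polynomial which is nonzero for large $|a|$.

Next we rescale. Choose a closed disc $D\subset\C\setminus M$ centred at $c_*$ on which $g<\frac54g(c_*)$. For $n\geq1$ put $s:=(\beta\gamma\lambda^n)^{-1}$, which is a function of $a$. Given $c\in D$, we want to solve
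\begin{equation}\label{param}
\tau=\lambda^{-n}\big(w+cs/\beta\big)
\end{equation}
for $a$. Write $\tau=\tilde\tau^p$, where $\tilde\tau$ has a simple zero at $a_0$. For large $n$ the right-hand side of \eqref{param} does not vanish, so it has a holomorphic $p$th root, and this root is uniformly $O(\theta^n)$ for some $\theta<1$. Rouch\'e's theorem gives a solution $a=a_n(c)$ which is holomorphic in $c$ and satisfies $a_n(c)-a_0=O(\theta^n)$. From now on all functions of $a$ are evaluated at $a_n(c)$, unless we say otherwise. Since $n\theta^n\to0$, we have $s/s(a_0)\to1$ uniformly on $D$. Equations \eqref{normal} and \eqref{param} give
\begin{equation}\label{rescaled}
\lambda^nh_a(s\xi)=w+\frac s\beta\Big(c+\xi^2\big(1+O(s\xi)\big)\Big).
\end{equation}
Define $G_{n,c}(\xi):=s^{-1}\big(f_a^{m+n}(1+s\xi)-1\big)$. Since $f_a^{m+n}(1+u)=\psi_a(\lambda^nh_a(u))$, we deduce from \eqref{rescaled} that
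\begin{equation}\label{approx}
|G_{n,c}(\xi)-\xi^2-c|\leq C|s|^{1/3}(1+|\xi|^2)\quad\text{for $|\xi|\leq2|s|^{-1/3}$,}
\end{equation}
and that, for large $n$,
\begin{equation}\label{univ}
\text{$G_{n,c}$ is univalent on $B(\xi,|\xi|/2)$ whenever $0<|\xi|\leq|s|^{-1/3}$.}
\end{equation}

We now arrange for the critical orbit to land at $0$. Let $\xi_n^0$ be a square root of $-\beta(a_0)w(a_0)/s(a_0)$. By \eqref{rescaled}, the functions $\eta\mapsto\lambda^nh_a(s\xi_n^0\eta)$ converge to $w(a_0)(1-\eta^2)$, uniformly for $|\eta|\leq2$ and $c\in D$. So there are holomorphic functions $\xi_n$ on $D$ such that $h_a(s\xi_n(c))=0$ and $\xi_n/\xi_n^0\to1$. Put $z_i(c):=G_{n,c}^i(0)$. If $z_j(c)=\xi_n(c)$ for some $j$, then $f_a^{j(m+n)+m}(1)=0$, and $a_n(c)$ is prefixed.

The numbers $\log|\xi_n^0|$ form an increasing arithmetic progression. So for each large $j$ we can choose $n=n(j)$ such that
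\[
\log|\xi_n^0|=2^jg(c_*)+O(1),\quad\text{and then}\quad\log|s|^{-1/3}=\tfrac23\,2^jg(c_*)+O(1).
\]
Fix $R\geq4$ with $R^2\geq8\max_{c\in D}|c|$. For large $n$, \eqref{approx} gives $|G_{n,c}(\xi)/\xi^2-1|\leq1/4$ when $R\leq|\xi|\leq|s|^{-1/3}$. Choose $i_0$ such that
\[
|P_c^{i_0}(0)|>R\quad\text{and}\quad\log|2P_c^{i_0}(0)|<\tfrac54\,2^{i_0}g(c_*)\quad\text{for all $c\in D$.}
\]
For large $j$ these inequalities also hold with $z_{i_0}$ in place of $P_c^{i_0}(0)$. Since $\frac58<\frac23$, induction on $i$ shows that for $i_0\leq i<j$ we have $\log|2z_i|<\frac54\,2^ig(c_*)$ and
\begin{equation}\label{orbit}
R\leq|z_i|\leq|s|^{-1/3},\qquad|z_{i+1}/z_i^2-1|\leq1/4,\qquad|z_{i+1}|\geq|z_i|^{3/2}.
\end{equation}
Choose branches of $\log z_{i_0}$ on $D$ which converge as $j\to\infty$, and write $\Log$ for the principal logarithm. Then
\[
\Lambda_j:=2^{-i_0}\log z_{i_0}+\sum_{i=i_0}^{j-1}2^{-i-1}\Log(z_{i+1}/z_i^2)
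\]
satisfies $\exp(2^j\Lambda_j)=z_j$. Each summand converges uniformly on $D$ as $j\to\infty$, and the $i$th is bounded by $2^{-i}$. So $\Lambda_j$ converges uniformly to a holomorphic function $\Lambda$. Its real part is $g$, so it is not constant. By our choice of $n$, there are branches of $\log\xi_n$ such that $2^{-j}\log\xi_n\to\Lambda(c_*)$ uniformly on $D$. Hurwitz's theorem gives zeros $c_j\to c_*$ of $\Lambda_j-2^{-j}\log\xi_n$, and then $z_j(c_j)=\xi_n(c_j)$. We take $b_j:=a_n(c_j)$, $N_j:=m+n$ and $s_j:=s(b_j)$. Then $b_j$ is prefixed, and \eqref{p1} follows from \eqref{approx}.

We turn to \eqref{p2}. In the rest of the proof $j$ is large, $z_i$ means $G_j^i(0)$, and constants do not depend on $j$. Let $\nu_j$ be the image of $\mu_j$ under $z\mapsto(z-1)/s_j$. It satisfies the conformality relation for $G_j$. After passing to a subsequence, we may assume that $\nu_j$ converges vaguely to a finite measure $\nu$. By Lemma~\ref{limits}, $\nu$ satisfies the conformality relation for $P_{c_*}$ with exponent $t$. We will show that $\mu(\{1\})\leq\nu(\C)$ and that $\nu(\{0\})=0$. Lemma~\ref{vanish} will then give the result.

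Pull a fixed small disc about $0$ back $l$ times by the inverse branch of $f_{b_j}$ which fixes $0$. The resulting set contains $B(0,C^{-1}|\lambda|^{-l})$, and by \eqref{conf} it has $\mu_j$-measure at most $C|\lambda|^{-lt_j}$. Thus
\begin{equation}\label{atzero}
\Theta_{\mu_j}(0)\leq C.
\end{equation}
By \eqref{param} we have $\tau(b_j)=O(s_j)$. So for $r\leq r_0/2$, \eqref{normal} shows that $f_{b_j}^m$ maps the annulus $\{r\leq|z-1|\leq2r\}$ into $B(0,C(r^2+|s_j|))$. It is at most two-to-one there, and its derivative has modulus at least $r/C$. By \eqref{mult} and \eqref{atzero}, the annulus has $\mu_j$-measure at most $C(r+|s_j|/r)^{t_j}$. Summing over dyadic annuli gives
\[
\mu_j(B(1,r))\leq\nu_j(B(0,T))+C(r^{t_j}+T^{-t_j})\quad\text{for $T\geq1$ and small $r$.}
\]
We let $j\to\infty$, and then $r\to0$ and $T\to\infty$, to get $\mu(\{1\})\leq\nu(\C)$.

To estimate $\nu$ near $0$, we carry \eqref{atzero} back along the critical orbit. The map $f_{b_j}^m$ is univalent on $B(1+s_jz_j,|s_jz_j|/2)$ and sends the centre of this disc to $0$. Since $|s_jz_j|\leq1$, Lemma~\ref{transfer} gives $\Theta_{\mu_j}(1+s_jz_j)\leq C|s_jz_j|^{-t_j}$, or equivalently $\Theta_{\nu_j}(z_j)\leq C|z_j|^{-t_j}$. For $1\leq i<j$, \eqref{univ} and Lemma~\ref{transfer} give
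\[
\Theta_{\nu_j}(z_i)\leq C\max\big\{\Theta_{\nu_j}(z_{i+1}),\ |z_i|^{-t_j}\big\}.
\]
Hence $\Theta_{\nu_j}(z_1)\leq\max_{1\leq i\leq j}C^i|z_i|^{-t_j}$. For $1\leq i\leq i_0$, the point $z_i$ converges to $P_{c_*}^i(0)\neq0$. For $i\geq i_0$, \eqref{orbit} gives $\log|z_i|\geq(3/2)^{i-i_0}\log R$. So $\Theta_{\nu_j}(z_1)$ is bounded independently of $j$.

Finally, $G_j'(0)=0$ and $G_j\to P_{c_*}$. So for $r\leq1$, $G_j$ maps $\{r\leq|\xi|\leq2r\}$ at most two-to-one into $B(z_1,Cr^2)$, with $|G_j'|\geq r/C$. By \eqref{mult}, this annulus has $\nu_j$-measure at most $Cr^{t_j}$. Since $\nu_j(\{0\})=\mu_j(\{1\})=0$, summing gives $\nu_j(B(0,r))\leq Cr^{t_j}$. Thus $\nu(\{0\})=0$.
\end{proof}

\begin{cor}\label{step}
Suppose that $a_0$ is prefixed, $c_*\notin M$ and $\max\{\delta(a_0),\delta(P_{c_*})\}<d<2$. Take $b_j$ as in Proposition~\ref{pert}. Then
\begin{enumerate}
\item\label{s1} $\liminf_j\delta(b_j)\geq\delta(P_{c_*})$, and $\delta(b_j)<d$ for large $j$;
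\item\label{s2} $\sigma_{b_j,d}\to\sigma_{a_0,d}$ weak*;
\item\label{s3} $\liminf_j\Xi_d(b_j)\geq\Xi_d(a_0)+|4c_*|^{-d/2}$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $G_j\to P_{c_*}$, there are hyperbolic sets $X_j$ for $G_j$ with $\dimH X_j\to\delta(P_{c_*})$. The forward orbit of $1+s_jX_j$ is a hyperbolic set for $f_{b_j}$, and this gives the first assertion in \eqref{s1}.

Suppose that $\delta(b_j)\geq d$ along a subsequence, and let $\mu_j$ be the $\delta(b_j)$-conformal measure, which has no atoms. We may assume that $\delta(b_j)\to t\geq d$ and $\mu_j\to\mu$. Then $\mu$ is $t$-conformal for $f_{a_0}$, and by Proposition~\ref{atomic}\eqref{at2} it has an atom at some $\zeta\in\Gamma$. This contradicts Proposition~\ref{pert}\eqref{p2} for the measures $\zeta^{-1}\cdot\mu_j$, and we have proved \eqref{s1}.

The measures $\sigma_{b_j,d}$ are therefore defined for large $j$. Any weak* limit point $\mu$ is $d$-conformal for $f_{a_0}$, and hence is a convex combination of the $\zeta\cdot\sigma_{a_0,d}$. For $\zeta\neq1$ we have $\sigma_{b_j,d}(\{\zeta\})=0$ by \eqref{notpc}. Applying Proposition~\ref{pert}\eqref{p2} to $\zeta^{-1}\cdot\sigma_{b_j,d}$ gives $\mu(\{\zeta\})=0$. Thus $\mu=\sigma_{a_0,d}$, which is \eqref{s2}.

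For \eqref{s3}, note that each partial sum of $\Xi_d(b_j)$ converges to the corresponding partial sum of $\Xi_d(a_0)$. In addition, $G_j$ has a zero which converges to a square root of $-c_*$. This zero contributes a term to $\Xi_d(b_j)$ with $n=N_j\to\infty$, and that term converges to $|4c_*|^{-d/2}$.
\end{proof}

\section{Conformal measures at the minimal exponent}\label{sec:min}

\begin{thm}\label{main}
Suppose that $a_0$ is prefixed, $\delta(a_0)<d<2$, and $U$ is an open disc about $a_0$ with $\overline U\subset\Omega$. Then there is a nonempty compact set $\Sigma\subset\overline U$ in which the prefixed parameters are dense, and such that every $a$ in a residual subset of $\Sigma$ has the following properties.
\begin{enumerate}
\item\label{m1} All periodic points of $f_a$ in $\C$ are repelling, and $\delta(a)=d$.
\item\label{m2} There is a $d$-conformal measure $\mu$ for $f_a$ such that the $k$ measures $\zeta\cdot\mu$ for $\zeta\in\Gamma$ are linearly independent.
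\item\label{m3} No $d$-conformal measure for $f_a$ has an atom in the backward orbit of $\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
The measures $\zeta\cdot\sigma_{a_0,d}$ are linearly independent. So there are functions $\phi_\eta\in C_c(\C)$, indexed by $\eta\in\Gamma$, such that the weak* continuous function
\[
\Delta(\mu):=\det\Big(\int\phi_\eta\,d(\zeta\cdot\mu)\Big)_{\eta,\zeta\in\Gamma}
\]
satisfies $\Delta(\sigma_{a_0,d})=1$. Let
\[
S:=\big\{a\in U:\text{$a$ is prefixed, $\delta(a)<d$ and $|\Delta(\sigma_{a,d})|>1/2$}\big\},
\]
which contains $a_0$, and let $\Sigma:=\overline S$. If $a\in S$ and $\delta(P_{c_*})<d$, then Corollary~\ref{step} shows that the associated parameters $b_j\to a$ belong to $S$ for large $j$.

For $l\geq1$, consider the following three conditions on $a\in\Sigma$:
\[
\delta(a)>d-1/l;\qquad\Xi_d(a)>l;\qquad\text{all cycles of period at most $l$ are repelling.}
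\]
Each defines an open subset of $\Sigma$, and we claim that these subsets are dense. For the first, \S\ref{sub:quad} lets us choose $c_*\notin M$ with $d-1/l<\delta(P_{c_*})<d$, and we apply Corollary~\ref{step}\eqref{s1}. For the second, we fix one such $c_*$ and apply Corollary~\ref{step}\eqref{s3} finitely many times. The third holds throughout $S$. So the parameters which satisfy all three conditions for all $l$ form a residual subset of $\Sigma$.

Let $a$ be such a parameter. Then $K(f_a)=J(f_a)$ and $\delta(a)\geq d$. Choose $a_i\in S$ with $a_i\to a$, and let $\mu$ be a weak* limit point of the $\sigma_{a_i,d}$. Lemma~\ref{limits} shows that $\mu$ is $d$-conformal for $f_a$, so $\delta(a)=d$. Since $|\Delta(\mu)|\geq1/2$, we have \eqref{m1} and \eqref{m2}.

For \eqref{m3}, suppose that a $d$-conformal measure has mass $p>0$ at $1$. By \eqref{conf}, it has mass $p|(f_a^n)'(y)|^{-d}$ at each $y\in f_a^{-n}(1)$. These sets are disjoint because the critical point $1$ is not periodic. So the total mass is at least $p\,\Xi_d(a)=\infty$, which is impossible. By symmetry there are no atoms in $\Gamma$. The only critical points in $J(f_a)$ are those in $\Gamma$, so \eqref{conf} shows that there are no atoms in the backward orbit of $\Gamma$ either.
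\end{proof}

\begin{example}\label{cubic}
Take $k=2$ and $A=0$, so that $f_a(z)=az(3-z^2)/2$ and $\Omega=\{|a|>2/3\}$. The parameter $a_0=\sqrt3$ is prefixed, because $1\mapsto\sqrt3\mapsto0$, and $\delta(a_0)<2$ by \S\ref{sub:min}. The critical orbits are bounded for prefixed parameters, and hence for all $a\in\Sigma$. So for each $d\in(\delta(a_0),2)$, Theorem~\ref{main} gives an odd cubic polynomial with connected Julia set and minimal exponent $d$ which has two different $d$-conformal measures.
\end{example}

\section{Polynomials with Cantor Julia sets}\label{sec:cantor}

For large $A$ we can reach every exponent, and we can count the conformal measures exactly.

\begin{thm}\label{cantor}
Suppose that $k\geq2$ and $0<d<2$. Then there is a polynomial $f$ of degree $2k+1$ of the form \eqref{family} with the following properties.
\begin{enumerate}
\item\label{c1} The Julia set of $f$ is a Cantor set, and $\dimH J(f)=\delta(f)=d$.
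\item\label{c2} No $d$-conformal measure has an atom.
\item\label{c3} The $d$-conformal measures form a simplex with exactly $k$ extreme points. These are mutually singular, and $\Gamma$ permutes them transitively.
\end{enumerate}
\end{thm}

We begin by choosing $f$. Let $W\subset B(0,3/2)$ be a union of $k+1$ disjoint discs centred at $0$ and at the points of $\Gamma$, so small that $|(2k+1)z^k-1|\geq1/2$ on $W$. Outside $W$ we have $|z(z^k-1)^2|\geq C^{-1}(1+|z|)^{2k+1}$. So if $A$ is large and $|a|\leq1$, then
\[
|f_a(z)|\geq3(1+|z|)\quad\text{for $z\notin W$.}
\]
Thus every point outside $W$ escapes, and $f_a^{-1}(B(0,3))\subset W$. For large $A$, \eqref{deriv} shows that $0$ is repelling, and that the critical points in $W$ are those in $\Gamma$ and are simple. Hence $\overline\D\subset\Omega$, and $a_0:=0$ is prefixed. On $W$ we have
\[
|z|\,|f_0'(z)|^2=A\,|(2k+1)z^k-1|^2\,|f_0(z)|\geq(A/4)|f_0(z)|.
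\]
It follows that $|(f_0^n)'(y)|^2\geq\frac12(A/4)^n$ whenever $f_0^n(y)=1$. We fix $A$ so large that also $(2k+1)(A/4)^{-d/4}<1$. Then $\Xi_{d/2}(0)<\infty$, and Proposition~\ref{atomic}\eqref{at1} gives $\delta(0)\leq d/2$. So Theorem~\ref{main} applies with $U=\D$, and gives a set $\Sigma$.

Let $V:=B(0,2)$. We say that $\ell\geq1$ is \emph{good} for $a$ if $f_a^{\ell-1}$ maps some neighbourhood of $f_a(1)$ univalently onto $V$. Suppose that $a\in\Sigma$ is prefixed, with $f_a^m(1)=0$. The branch of $f_a^{-1}$ which fixes $0$ is defined on $B(0,3)$, and its iterates converge uniformly to $0$. By \eqref{notpc}, $f_a^{m-1}$ is univalent near $f_a(1)$. So for every large $\ell$, the map $f_a^{\ell-1}$ takes a neighbourhood of $f_a(1)$ univalently onto $B(0,3)$, and sends $f_a(1)$ to $0$. Each such $\ell$ is good for all parameters sufficiently close to $a$. Thus the parameters with infinitely many good $\ell$ form a residual subset of $\Sigma$. We fix one which also has the properties in Theorem~\ref{main}, and write $f:=f_a$ and $J:=J(f)=K(f)$. Since $a$ is a limit of prefixed parameters, we have $\Gamma\subset J$.

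We use the puzzle of Branner and Hubbard \cite{BH}. A \emph{piece of depth $n$} is a component of $f^{-n}(V)$, and $Y_n(x)$ denotes the piece of depth $n$ which contains $x\in J$. Pieces are topological discs, any two are nested or disjoint, and $\overline{Y_{n+1}(x)}\subset Y_n(x)$. The proper map $f:Y_{n+1}(x)\to Y_n(f(x))$ has degree $2$ if $Y_{n+1}(x)$ meets $\Gamma$, and is univalent otherwise. So if $\ell$ is good, then $f^\ell:Y_\ell(\zeta)\to V$ has degree $2$ for every $\zeta\in\Gamma$. We put
\[
Z_\ell:=\bigcup_{\zeta\in\Gamma}Y_{\ell+1}(\zeta).
\]

\begin{lemma}\label{pieces}
Suppose that $x\in J$.
\begin{enumerate}
\item\label{y1} If $f^i(x)\notin Z_\ell$ for $0\leq i<n$, then $f^n$ is univalent on $Y_{n+\ell}(x)$.
\item\label{y2} If in addition $\ell$ is good and $f^n(x)\in Z_\ell$, then $|(f^n)'(y)|\leq C|(f^n)'(y')|$ for all $y,y'\in Y_{n+\ell+1}(x)$, where $C$ is an absolute constant.
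\item\label{y3} There exists $N$ such that $f^n:Y_n(x)\to V$ has degree at most $N$ for infinitely many $n$.
\end{enumerate}
The diameters of the pieces tend to $0$ uniformly as the depth tends to infinity.
\end{lemma}

\begin{proof}
For $i<n$, the piece $f^i(Y_{n+\ell}(x))$ has depth at least $\ell+1$. If it met $\Gamma$, then it would lie in $Z_\ell$, and so would $f^i(x)$. This proves \eqref{y1}.

For \eqref{y2}, suppose that $f^n(x)\in Y_{\ell+1}(\zeta)$. In suitable Riemann coordinates centred at $\zeta$ and $f^\ell(\zeta)$, the map $f^\ell:Y_\ell(\zeta)\to V$ is $z\mapsto z^2$ on $\D$. The image of $Y_{\ell+1}(\zeta)$ lies in $B(0,3/2)$, which has finite hyperbolic diameter in $V$. So the hyperbolic diameter of $Y_{\ell+1}(\zeta)$ in $Y_\ell(\zeta)$ is bounded by an absolute constant. Now \eqref{y2} follows from \eqref{y1} and the Koebe theorem.

If the orbit of $x$ avoids some $Z_\ell$, then by \eqref{y1} the degree of $f^{n+\ell}$ on $Y_{n+\ell}(x)$ is at most $2^\ell$ for all $n$. Otherwise, for each good $\ell$ we take $n$ to be the time of first entry to $Z_\ell$, and then this degree is $2$. This proves \eqref{y3}.

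For $n$ as in \eqref{y3}, the modulus of $Y_n(x)\setminus\overline{Y_{n+1}(x)}$ is at least $N^{-1}$ times that of $\{3/2<|z|<2\}$. So Gr\"otzsch's inequality gives $\bigcap_nY_n(x)=\{x\}$. Since the pieces are nested and $J$ is compact, the diameters tend to $0$ uniformly.
\end{proof}

\begin{lemma}\label{enter}
Suppose that $\mu$ is a $d$-conformal measure for $f$ and $\ell\geq1$. Then the orbit of $\mu$-almost every point meets $Z_\ell$.
\end{lemma}

\begin{proof}
Let $X$ be the set of points of $J$ whose orbits avoid $Z_\ell$, and let $X_n$ be the union of the pieces of depth $n+\ell+1$ which meet $X$. By Lemma~\ref{pieces}\eqref{y1} and the Koebe theorem, $f^n$ maps each of these pieces univalently onto a piece $Y$ of depth $\ell+1$, with distortion bounded independently of $n$. Each of the finitely many such $Y$ contains a piece of depth $2\ell+2$ which $f^{\ell+1}$ maps onto $Y_{\ell+1}(1)$. That piece has positive measure and does not meet $X$. Pulling back and using \eqref{conf}, we find $\varepsilon>0$ such that $\mu(X_{n+\ell+1})\leq(1-\varepsilon)\mu(X_n)$ for all $n$. Thus $\mu(X)=0$.
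\end{proof}

\begin{proof}[Proof of Theorem~\ref{cantor}]
Since the pieces shrink, $J$ is totally disconnected, and hence is a Cantor set. Theorem~\ref{main} gives $\delta(f)=d$, so $\dimH J\geq d$.

For the reverse inequality, take a $d$-conformal measure $\mu$, a point $x\in J$, and $N$ and $n$ as in Lemma~\ref{pieces}\eqref{y3}. Let $\phi:\D\to Y_n(x)$ be a Riemann map with $\phi(0)=x$, and put $\rho:=|\phi'(0)|$. Then $\frac12f^n\circ\phi$ is a Blaschke product of degree at most $N$ whose value at $0$ has modulus at most $3/4$. Such products form a compact family of maps of $\D$ onto $\D$. So there exists $r<1$, depending only on $N$, such that $E:=\phi(r\D)$ satisfies $f^n(E)\supset J$. The Koebe theorem gives $E\subset B(x,C\rho)$ and $|(f^n)'|\leq C/\rho$ on $E$, where $C$ depends only on $N$. By \eqref{mult}, $\mu(B(x,C\rho))\geq(\rho/C)^d$. Since $\rho\to0$ as $n\to\infty$, the upper $d$-dimensional density of $\mu$ is positive at every point of $J$. This implies that $\dimH J\leq d$ \cite[Theorem~6.9]{Mat}, and we have proved \eqref{c1}.

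Next suppose that a $d$-conformal measure $\mu$ has an atom at $x$. Let $\ell$ be large and good. By Lemma~\ref{enter}, there is a first $n$ such that $y:=f^n(x)$ lies in some $Y_{\ell+1}(\zeta)$, and Theorem~\ref{main}\eqref{m3} implies that $y\neq\zeta$. So there is a second point $y'\in Y_{\ell+1}(\zeta)$ with $f(y')=f(y)$. Since the piece is small and $\zeta$ is a simple critical point, we have $|f'(y')|\leq2|f'(y)|$, and hence $\mu(\{y'\})\geq2^{-d}\mu(\{y\})$. Let $x'$ be the preimage of $y'$ under $f^n$ in $Y_{n+\ell+1}(x)$. Then $x'\neq x$, and Lemma~\ref{pieces}\eqref{y2} gives $\mu(\{x'\})\geq C^{-1}\mu(\{x\})$, with $C$ independent of $\ell$. Since $x'\to x$ as $\ell\to\infty$, there are infinitely many distinct atoms with at least this mass. This contradiction proves \eqref{c2}.

For \eqref{c3}, we first show that there are at most $k$ mutually singular $d$-conformal measures. For good $\ell$ and $\zeta\in\Gamma$, let $\LL_\ell^\zeta$ be the set of pieces $Y_{n+\ell+1}(x)$ such that the orbit of $x$ first enters $Z_\ell$ at time $n\geq0$, and does so in $Y_{\ell+1}(\zeta)$. For fixed $\ell$ these pieces are pairwise disjoint. For $L\in\LL_\ell^\zeta$, let $y_L$ be the point of $L$ with $f^n(y_L)=\zeta$, and put $\omega_L:=|(f^n)'(y_L)|^{-d}$. By Lemma~\ref{pieces}\eqref{y2}, every $d$-conformal measure $\mu$ satisfies
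\begin{equation}\label{compare}
C^{-1}\omega_L\,\mu(Y_{\ell+1}(\zeta))\leq\mu(L)\leq C\omega_L\,\mu(Y_{\ell+1}(\zeta))\quad\text{for all $L\in\LL_\ell^\zeta$.}
\end{equation}
In particular, $\sum_{L\in\LL_\ell^\zeta}\omega_L\delta_{y_L}$ is a finite measure, and we normalise it to get a probability measure $m_\ell^\zeta$. Choose a sequence of good $\ell\to\infty$ along which $m_\ell^\zeta$ converges weak* to a probability measure $m^\zeta$ for every $\zeta\in\Gamma$.

Now let $\mu$ be any $d$-conformal measure. By Lemma~\ref{enter}, there exists $\zeta$ such that the union of $\LL_\ell^\zeta$ has $\mu$-measure at least $1/k$ for infinitely many $\ell$ in our sequence. For these $\ell$, \eqref{compare} gives $\mu(L)\geq(kC^2)^{-1}m_\ell^\zeta(L)$ for all $L\in\LL_\ell^\zeta$. Since the pieces shrink uniformly, we deduce that $\mu\geq(kC^2)^{-1}m^\zeta$. The measures $m^\zeta$ do not depend on $\mu$. So among any $k+1$ conformal measures of exponent $d$, there are two which dominate a positive multiple of the same $m^\zeta$, and these two are not mutually singular.

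Let $\mathcal V$ be the real linear span of the $d$-conformal measures. Pulling back by a homeomorphism and multiplying by $|f'|^d$ both commute with taking positive parts, so the positive part of an element of $\mathcal V$ again satisfies \eqref{conf}. Thus $\mathcal V$ is a vector lattice of measures with at most $k$ mutually singular nonzero elements. It follows that $\mathcal V$ has a basis consisting of at most $k$ mutually singular probability measures. By Theorem~\ref{main}\eqref{m2}, the basis has exactly $k$ elements. The $d$-conformal measures are the convex combinations of these elements, and $\Gamma$ permutes the basis. Theorem~\ref{main}\eqref{m2} also shows that $\mathcal V$ is the regular representation of $\Gamma$. Its space of fixed vectors is therefore one-dimensional, and $\Gamma$ has only one orbit on the basis.
\end{proof}

\begin{remark}
The uniqueness theorems of \cite{DMNU, McM} concern points with arbitrarily small neighbourhoods which some iterate maps \emph{univalently} onto a disc of definite size. By Lemma~\ref{pieces}\eqref{y3}, every point of our Julia set has this property with ``univalently'' replaced by ``with bounded degree''. So those theorems do not extend to this weaker notion of conical point. Our construction needs at least two critical points in the Julia set, and it does not decide whether uniqueness holds for all quadratic polynomials.
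\end{remark}

\end{document}
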